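# Exponential resolvent bounds for black holes with ergoregions and arbitrary trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannot proved that the resolvent of the wave operator grows at most exponentially on stationary spacetimes bounded by nondegenerate Killing horizons, provided there is no ergoregion. We prove the bound in the presence of ergoregions. Without any further symmetry, it holds on a $C^1$ neighbourhood of each of Gannot's spacetimes. There we also obtain a lossless bound near the horizon, mode stability, energy boundedness and logarithmic decay. With axial symmetry, it holds for ergoregions of any size if no trapped null geodesic is superradiant or has zero energy. In an explicit family, this condition marks the exact threshold beyond which the bound generically fails.

## 1. Introduction

### 1.1 Setting

Let $X$ be a compact connected manifold with nonempty boundary and boundary defining function $r$. Put $M=\mathbb R_t\times X$ and $T=\partial_t$. All coefficients are smooth and *stationary*, that is, $T$-invariant. Metrics have signature $(-,+,\dots,+)$, the slices $\{t=\text{const}\}$ are spacelike, and $t$ increases to the future. Consider
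$$L=\Box_g+i(2W+\operatorname{div}_gW)+V,$$
where $W$ is a real vector field and $V$ is a real function. This is the general formally self-adjoint first-order perturbation of $\Box_g$. Set
$$P(\omega)=e^{i\omega t}Le^{-i\omega t}:\mathcal X^k\to H^k(X),\qquad \mathcal X^k=\{u\in H^{k+1}(X):P(0)u\in H^k(X)\}.$$
We write $\|\cdot\|_A$ for the $L^2(A)$ norm, omitting $A$ when $A=X$, and
$$\|u\|_{k,\omega}=\sum_{j\le k}\langle\omega\rangle^{k-j}\|u\|_{H^j}.$$

A component of $\partial M$ is a *nondegenerate horizon* of a Killing field $K$ with $Kt=1$ if $\nabla r$ is a positive multiple of $K$ on it, and $g^{-1}(dr,dr)/r$ is smooth and positive near it. Equivalently, it is a future Killing horizon with positive surface gravity, which need not be constant. The case without ergoregion is:

**(G)** Every component of $\partial M$ is a nondegenerate horizon of $T$, and $T$ is timelike in $M^\circ$.

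### 1.2 Known results

Gannot [G] assumes (G), constant surface gravity on each horizon, and tangency of $W$ to $\partial M$. With no assumption on trapping, he proves:

**(E)** There are $\omega_0,C$ such that, for $|\Re\omega|\ge\omega_0$, $|\Im\omega|\le e^{-C|\Re\omega|}$ and every $k$, the operator $P(\omega):\mathcal X^k\to H^k$ is invertible and $\|P(\omega)^{-1}\|_{H^k\to H^{k+1}}\le C_ke^{C|\Re\omega|}$.

This is the analogue of theorems of Burq [B1], Cardoso–Vodev [CV] and Rodnianski–Tao [RT]. To my knowledge it is still the best general result for spacetimes bounded by horizons. Its proof uses the sign of the flux through the horizon, which superradiance destroys.

The known results that allow an ergoregion need other hypotheses.

- Moschidis [M1] proves logarithmic decay on asymptotically flat spacetimes with a small ergoregion and arbitrary trapping, *assuming* energy boundedness.
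- Energy boundedness is known for *axisymmetric* $C^1$-small perturbations of Schwarzschild (Dafermos–Rodnianski [DR1]) and of Kerr (Shlapentokh-Rothman–Tohaneanu [ST]). The analogue for axisymmetric perturbations of Schwarzschild–de Sitter is anticipated in [DR2].
- On Kerr–de Sitter much more is known [V, PV, H], using normally hyperbolic trapping and the explicit metric. Logarithmic decay on Kerr–AdS [HS] uses separation of variables.

### 1.3 New results

**Theorem 1 (no symmetry).** *Let $g_0$ satisfy (G) and let $\Lambda\ge0$. There are $\varepsilon,\omega_0,C>0$ and a neighbourhood $U$ of $\partial X$ with the following property. Suppose*
$$\|g^{-1}-g_0^{-1}\|_{C^1}\le\varepsilon,\qquad g^{-1}(dr,dr)\le0\ \text{ on }\partial M,\qquad \|W\|_{C^1}+\|V\|_{C^0}\le\Lambda. \tag{1.1}$$
*Then $P(\omega):\mathcal X^0\to L^2$ is invertible whenever $|\Re\omega|\ge\omega_0$ and $\Im\omega\ge-e^{-C|\Re\omega|}$. For these $\omega$, the function $u=P(\omega)^{-1}f$ satisfies:*

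*(a) $\|u\|_{1,\omega}\le e^{C|\Re\omega|}\|f\|$.*

*(b) If $\Im\omega\ge0$ and $f$ is supported in $U$, then $\|\nabla u\|_U+\|\omega u\|_U\le C\|f\|$.*

*(c) For each $k$ there is $\varepsilon_k>0$ such that, if (1.1) holds with $\varepsilon_k$, then $P(\omega):\mathcal X^k\to H^k$ is invertible and $\|u\|_{k+1,\omega}\le C_{k,L}\,e^{C|\Re\omega|}\|f\|_{k,\omega}$.*

The metric $g$ may have an ergoregion and need not have a Killing horizon. The middle condition in (1.1) says that $\partial M$ is nowhere timelike. It can be arranged for every small stationary perturbation: extend $g_0$ slightly across the horizon, and identify $\{r\ge-s\}$ with $X$ for a small $s>0$.

For $g=g_0$, the theorem gives (E) without constancy of the surface gravity or tangency of $W$. It also adds the nontrapping bound (b) and covers the whole high-frequency upper half-plane.

**Theorem 2 (waves).** *Let $g_0$ satisfy (G). There are $\varepsilon,C$ and a neighbourhood $U$ of $\partial X$ such that the following holds for $L=\Box_g$ under (1.1). The operator $P(\omega):\mathcal X^0\to L^2$ is invertible for all $\omega\neq0$ with $\Im\omega\ge0$. If $\Box_gv=0$ and $E(t)=\int_X|dv(t)|^2$ is the nondegenerate energy, then for $t\ge0$ and $k\ge1$,*
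$$E(t)+\int_0^\infty\!\!\int_U|dv|^2\le CE(0),\qquad E(t)^{1/2}\le\frac{C_{k,g}}{\log^k(2+t)}\,\|(v,v_t)|_{t=0}\|_{H^{k+1}\times H^k}.$$

For large ergoregions, suppose that a torus $\mathbb T^d$, $d\ge0$, acts on $X$ with generators $\Phi=(\Phi_1,\dots,\Phi_d)$, preserving $g$ and $L$. Call an inextendible null geodesic *trapped* if its projection stays in a compact subset of $X^\circ$.

**Theorem 3 (ergoregions of any size).** *Assume:*

*(R1) Each component of $\partial M$ is a nondegenerate horizon of some $K_j=T+\Omega_j\cdot\Phi$, with $\Omega_j\in\mathbb R^d$.*

*(R2) At each point of $M^\circ$, some vector $T+\Omega\cdot\Phi$ is timelike.*

*(R3) For each trapped null geodesic $\gamma$, one has $g(\dot\gamma,T)\ne0$, and the numbers $g(\dot\gamma,K_j)$ are all positive or all negative.*

*Then (E) holds.*

The case $d=0$ contains Gannot's theorem. Condition (R3) restricts only the conserved quantities of trapped geodesics, so the trapping may be stable. It holds automatically for any geodesic that meets a point where $T$ and all the $K_j$ are timelike. By the first main theorem of [PV], it holds on every subextremal Kerr–de Sitter spacetime, with $T$ any convex combination of the two horizon generators.

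For sharpness, let $R>0$ be smooth on $[-1,1]$, with $R=1$ for $|x|\ge\frac12$. On $X=[-1,1]_x\times S^1_\varphi$ put
$$g_\Omega=-dt^2+(dx-x\,dt)^2+R^2(d\varphi-\Omega x^2dt)^2,\qquad \Omega_*=\big(\max R\sqrt{1-x^2}\big)^{-1}.$$

**Theorem 4 (sharpness).** *Let $L=\Box_{g_\Omega}$. Conditions (R1) and (R2) hold for all $\Omega$. If $0\le\Omega<\Omega_*$, then (R3) and (E) hold. For any continuous function $F>0$, there is a dense $G_\delta$ set of $\Omega\in(\Omega_*,\infty)$ for which there exist real $\omega_n\to\infty$ and $u_n\in C^\infty(X)$ with*
$$\|u_n\|>F(\omega_n)\,\|P(\omega_n)u_n\|_{H^n}.$$

Here $\|g_\Omega^{-1}-g_0^{-1}\|_{C^1}=O(\Omega)$ as $\Omega\to0$, uniformly in $R$, while $\Omega_*\le1/R(0)$. So the smallness assumption in Theorem 1 cannot be removed, and $\varepsilon$ must depend on the geometry away from the horizon.

Degenerate horizons and asymptotically flat ends are not treated in this paper.

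### 1.4 Method

The main step is a Carleman estimate at the horizon, Lemma 3.1. Its weight is constant near the horizon and Gaussian in $\log r$ further out. The estimate is stable under $C^1$ perturbations, and it controls the tangential derivatives of $u$ *on the boundary*. This lets us absorb the superradiant part of the flux.

Several ideas come from earlier work.

- A Carleman estimate up to the horizon was introduced in [G].
- Pairing a phase with a monotone multiplier follows [CV, Da, RT].
- The redshift argument follows [DR2, W].
- Separating superradiant from trapped frequencies is due to [DR1, DRS].
- The use of defect measures for nontrapping bounds follows [B2].
- Real modes at the superradiant threshold were constructed in [S]; see also [M2].

## 2. Preliminaries

In §§2–5 we assume (1.1), decreasing $\varepsilon$ finitely many times. Constants are independent of $g,W,V,\omega$ and of small $\varepsilon$, except that estimates with $k\ge1$ may depend on $L$.

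We identify $u\in C^\infty(X)$ with $e^{-i\omega t}u$ and evaluate at $t=0$. Thus $u_t=-i\omega u$, and the spacetime differential satisfies $|du|^2=|\nabla u|^2+|\omega u|^2$. We abbreviate $P=P(\omega)$. For a real symmetric contravariant tensor $G$, put $G[u]=G(du,d\bar u)$. In tensor formulas, products of vector fields are symmetric products.

### 2.1 Multiplier identities

Fix a stationary density, with divergence $\operatorname{div}$, and put $D_Gu=\operatorname{div}(G\,du)$. For a real stationary vector field $Z$, the product rule gives
$$2\Re(D_Gu\,\overline{Zu})=\operatorname{div}J^Z+\Pi^Z[u], \tag{2.1}$$
where
$$J^Z=2\Re(\overline{Zu}\,G\,du)-G[u]Z,\qquad \Pi^Z=\mathcal L_ZG+(\operatorname{div}Z)G.$$
With the induced boundary measure,
$$\int_X\operatorname{div}J^Z=2\Im\omega\int_XJ^Z(t)-\int_{\partial X}J^Z(r).$$

In a collar with coordinates $(r,y)$, write $S=G\,dr=G^{rr}\partial_r+S'$ and $Z=Z^r\partial_r+Z'$. Let $G'$ be the part of $G$ not involving $\partial_r$. Then
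$$-J^Z(r)=-G^{rr}\big(Z^r|u_r|^2+2\Re(u_r\overline{Z'u})\big)+Z^rG'[u]-2\Re(S'u\,\overline{Z'u}), \tag{2.2}$$
$$\Pi^{fZ}=f\,\Pi^Z+f'\,(Z^rG-2SZ)\qquad\text{for }f=f(r). \tag{2.3}$$

### 2.2 Normal form at a horizon

The spatial part of $g_0^{-1}dr/g_0^{-1}(dr,dr)$ is smooth up to $\partial X$. Its flow gives collar coordinates $(r,y)$ with $g_0^{-1}(dr,dy)=0$. Write $\mathrm{vol}_g=\varrho\,dt\,dr\,dy$ and $\varrho_0g_0^{rr}=rq$, where $q>0$ is smooth.

In the collar we use the density $dt\,dr\,dy$ and the tensor $G=\varrho q^{-1}g^{-1}$. Then $G=G_0+O_{C^1}(\varepsilon)$ and $G^{rr}\le0$ at $r=0$. Here
$$G_0=r\partial_r^2+2b\,\partial_rT+H,\qquad S_0=G_0\,dr=r\partial_r+bT,\qquad b(r,y)>0.$$
The tensor $H$ involves only $T$ and $\partial_y$. At $r=0$, the covectors $dy$ are orthogonal to the null covector $dr$, and so span a spacelike subspace. Hence in a small collar
$$H[u]\ge c|u_y|^2-C|u_t|^2.$$
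We have $rG_0=S_0^2-b^2T^2+rH$, $S_0r=r$ and $\operatorname{div}S_0=1$. Therefore, for $G=G_0$,
$$\Pi^{S_0}=r^{-1}\mathcal L_{S_0}(rG_0)=H+r\partial_rH-2T\,(H\,d_yb)-\partial_r(b^2)T^2. \tag{2.4}$$

Put $|d'u|^2=|u_y|^2+|u_t|^2$. Since $\varrho q^{-1}\Box_g=D_G+G(d\log q,d\,\cdot)$, we have
$$Q:=\varrho q^{-1}P=D_G+ia\,\partial_r+\mathcal R,\qquad|\mathcal Ru|\le C\big((r+\varepsilon)|u_r|+|d'u|+|u|\big), \tag{2.5}$$
with $a$ real and bounded.

For real $\omega\ne0$, the term containing $W$ can be moved into the principal part:
$$Pu=\operatorname{div}_g(g_\omega^{-1}du)+Vu,\qquad g_\omega^{-1}:=g^{-1}-2\omega^{-1}WT. \tag{2.6}$$
This leaves the spatial components unchanged. If $\|W\|_{C^1}\le\varepsilon|\omega|$, we may therefore use $G=\varrho q^{-1}g_\omega^{-1}$ instead. All the properties above persist, and (2.5) then holds with $a=0$.

Finally, set
$$B(u)=\int_{\partial X}\big(|g^{rr}||u_r|^2+|d'u|^2\big).$$

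### 2.3 Redshift and Fredholm theory

**Lemma 2.1.** *There is $c_0>0$, and for each $k$ there are $\varepsilon_k,s_k>0$, such that*
$$\|u\|_{k+1,\omega}+B(u)^{1/2}\le C\|Pu\|_{k,\omega}$$
*if $\varepsilon\le\varepsilon_k$, $\Im\omega\ge-c_0$, and $u$ is smooth and supported in $\{r<s_k\}$.*

*Proof.* Fix $C_0$ so large that, near $r=0$, the field $C_0T-\partial_r$ is future timelike and $H[w]+2C_0b|w_t|^2\ge c|d'w|^2$. Let $Z=e^{Ar}(\partial_r-C_0T)$, and let $w$ be supported in $\{Ar<1/2\}$. For $G=G_0$, (2.3) gives
$$e^{-Ar}\Pi^Z[w]=(1-Ar)|w_r|^2+A\big(H[w]+2C_0b|w_t|^2\big)+O(|dw||d'w|),$$
uniformly in $A$. Replacing $G_0$ by $G$ adds $O(\varepsilon A)|dw|^2$. So for $A$ large and $\varepsilon A$ small,
$$\Pi^Z[w]\ge c(|w_r|^2+A|d'w|^2).$$

Since $-Z$ is future timelike, $0\le J^Z(t)\le C|dw|^2$. By (2.2) and $-C\varepsilon\le G^{rr}\le0$ on the boundary, $-\int_{\partial X}J^Z(r)\ge cB(w)$. For $0\le j\le k$,
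$$\Re\big((j+ia)w_r\overline{Zw}\big)\ge-C_k|w_r||w_t|.$$
Also $\|w\|\le A^{-1}\|w_r\|$ by Poincaré's inequality. For $A$ large depending on $k$, we can thus absorb the lower-order terms in (2.1) and obtain
$$\|w_r\|^2+A\|d'w\|^2+B(w)\le C\|(Q+j\partial_r)w\|^2\qquad(\Im\omega\ge-c_0). \tag{2.7}$$
Here $C$ and $c_0$ are independent of $A$ and $k$. This proves the case $k=0$.

For $k\ge1$, let $D=\partial_r^jY_1\cdots Y_{k-j}$, with the $Y_i$ taken from a finite family of vector fields spanning $T\partial X$. Let $N=\|\partial_r^{k+1}u\|$, and let $N'$ be the sum of the norms of all other such derivatives of order $k+1$.

The terms of order $k+1$ in $[D,Q]$ involve at most one derivative of $G$. Moreover $\partial_rG^{rr}=1+O(\varepsilon)$ and $Y_iG^{rr}=O(\varepsilon)$. Hence
$$\|DQu-(Q+j\partial_r)Du\|\le C_k(\varepsilon N+N')+C_{k,L}\langle\omega\rangle\|u\|_{k,\omega},$$
with $C_k$ independent of $L$. Apply (2.7) to each $Du$ and sum. The left side controls $N^2+AN'^2$. Taking $A$ large and then $\varepsilon$ small gives
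$$N+N'\le C\big(\|Qu\|_{H^k}+\langle\omega\rangle\|u\|_{k,\omega}\big).$$
The lemma follows by induction on $k$. ∎

On any fixed compact subset of $X^\circ$, the operator $P$ is elliptic when $\varepsilon$ is small. Combine Lemma 2.1 with a cutoff and interior elliptic estimates on balls of radius comparable to $\langle\omega\rangle^{-1}$. For some compact $X_k\subset X^\circ$, this gives
$$\|u\|_{k+1,\omega}+B(u)^{1/2}\le C\big(\|Pu\|_{k,\omega}+\langle\omega\rangle^{k+1}\|u\|_{X_k}\big) \tag{2.8}$$
for all $u\in C^\infty(X)$ and $\Im\omega\ge-c_0$. For $k=0$ the interior estimate is Caccioppoli's inequality, so $C$ is uniform under (1.1).

**Lemma 2.2.** *For any stationary metric with $\nabla r$ future causal on $\partial M$, the space $C^\infty(X)$ is dense in $\mathcal X^k$, and $P(\omega):\mathcal X^k\to H^k$ is invertible for $\Im\omega$ large.*

*Proof.* Multiplication by smooth functions preserves $\mathcal X^k$, so we may work in a chart. In a boundary chart, mollify with a kernel that samples only points with larger $r$. Friedrichs' commutator lemma gives convergence in $\mathcal X^k$.

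Extend $W$, $V$, and the lapse, shift and spatial metric of $g$ to the double of $X$. Solutions of the Cauchy problem there grow at most exponentially in $H^{k+1}\times H^k$. Taking Laplace transforms and restricting to $X$ proves surjectivity for large $\Im\omega$.

Let $N$ be a stationary future timelike field. Use (2.1) with $G=g^{-1}$ and the density $\mathrm{vol}_g$. Then $-J^N(t)\asymp|dv|^2$, and $J^N(r)\ge0$ on $\partial M$. So for smooth $v$ on $M$,
$$\frac d{dt}\int_X-J^N(t)\le\int_X\Big(\Pi^N[v]-2\Re(\Box_gv\,\overline{Nv})\Big). \tag{2.9}$$
For $v=e^{-i\omega t}u$ with $\Im\omega$ large, this gives $\|u\|_{1,\omega}\le C\|Pu\|$. Injectivity follows by density. ∎

By (2.8) and density, $P(\omega)$ is a continuous semi-Fredholm family on $\{\Im\omega\ge-c_0\}$. By Lemma 2.2 its index is zero. **So $P(\omega)$ is invertible there whenever it is injective.**

Estimate (2.9) also shows that the forward Cauchy problem defines a $C_0$ semigroup on $H^1\times L^2$, with no boundary condition.

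## 3. Carleman estimates

In this section $\omega$ is real. Fix $\omega_*\in(0,1]$, on which constants may depend, and assume
$$|\omega|\ge\omega_*,\qquad\|W\|_{C^1}\le\varepsilon|\omega|. \tag{3.1}$$

**Lemma 3.1 (horizon).** *There are $r_0,\sigma,C>0$ with the following property. For $0<\delta<r_0/8$ put*
$$\phi(r)=-\tfrac\sigma2|\omega|\log_+^2(r/\delta).$$
*There are $\varepsilon_\delta,c_\delta,C_\delta>0$ such that, for $\varepsilon\le\varepsilon_\delta$ and smooth $u$ supported in $\{r<r_0\}$,*
$$\int e^{2\phi}\big(r^2|u_r|^2+|d'u|^2\big)+c_\delta\big(\|e^\phi du\|^2+B(u)\big)\le C\|e^\phi Pu\|^2+C_\delta\|\omega u\|^2_{\partial X}.$$

*Proof.* Constants without a subscript are independent of $\delta$ and of small $r_0$. Choose $G$ as after (2.6), so that $Q=D_G+\mathcal R$. Put
$$p=\sigma|\omega|\log_+(r/\delta),\qquad\psi=p/r=-\phi',\qquad m=(r+\delta)^{-1/2},\qquad v=e^\phi u.$$
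The function $v$ is $C^{1,1}$, which suffices for the integrations by parts below. With $S=G\,dr$,
$$F:=e^\phi D_Gu=D_Gv+2\psi Sv+\big(\psi^2G^{rr}+\operatorname{div}(\psi S)\big)v.$$

Let $\chi(r)$ be smooth and nonincreasing, equal to $1$ for $r\le\delta/2$ and to $0$ for $r\ge\delta$. Take
$$Z=mS+\theta\chi\partial_r,\qquad0<\theta\le\sqrt{r_0}.$$
Since $\chi\psi=0$, and $\psi=0$ near $r=0$, identity (2.1) gives
$$2\Re\int F\,\overline{Zv}=-\int_{\partial X}J^Z(r)+\int4m\psi|Sv|^2+\int I_G, \tag{3.2}$$
where
$$I_G=\Pi^Z[v]-\operatorname{div}(m\psi^2G^{rr}S)|v|^2+2m\operatorname{div}(\psi S)\,\Re(v\overline{Sv}).$$
The middle term in (3.2) is nonnegative, and we discard it. This is the reason for building $Z$ from $G$ rather than from $G_0$.

*Step 1: positivity for $G=G_0$.* By (2.3) and (2.4),
$$\Pi^{mS_0}[v]=|m'|\big(|S_0v|^2+b^2|\omega v|^2\big)+(m-r|m'|)H[v]+m\,O\big(r|v_y|^2+|\omega v||d'v|\big).$$
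We have $m/2\le m-r|m'|\le m$, and $m=2(r+\delta)|m'|\le4r_0|m'|$. So for small $r_0$,
$$\Pi^{mS_0}[v]\ge|m'|\big(|S_0v|^2+\tfrac12b^2|\omega v|^2\big)+cm|v_y|^2.$$

The last two terms of $I_{G_0}$ equal
$$|m'|p^2|v|^2-2mp'\big(p|v|^2-\Re(v\overline{S_0v})\big).$$
Now $0\le mp'\le4\sigma|\omega||m'|$. Choose $\sigma=\frac1{16}\min b$, with the minimum taken over a fixed collar. Then
$$2mp'\big(p|v|^2+|v||S_0v|\big)\le|m'|\big(\tfrac12p^2|v|^2+\tfrac12|S_0v|^2+\tfrac14b^2|\omega v|^2\big).$$

Finally, by (2.3),
$$\Pi^{\chi\partial_r}[v]=\chi\,(\partial_rG_0)[v]+\chi'\big(H[v]-r|v_r|^2\big)\ge\tfrac12\chi|v_r|^2-C_\delta|d'v|^2.$$
Choosing $\theta=\theta(\delta)$ small, we obtain $I_{G_0}\ge c\mathcal M$, where
$$\mathcal M=|m'|\big(|S_0v|^2+(\omega^2+p^2)|v|^2\big)+m|v_y|^2+\theta\chi|v_r|^2.$$
Note that $m,|m'|\ge1$ and $e^\phi ru_r=S_0v-bv_t+pv$. Therefore
$$e^{2\phi}\big(r^2|u_r|^2+|d'u|^2\big)\le C\mathcal M,\qquad|dv|^2+e^{2\phi}|du|^2\le C_\delta\mathcal M. \tag{3.3}$$

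*Step 2: perturbation.* The expression $I_G$ involves at most one derivative of $G$, and $|\psi|+|\psi'|\le C_\delta|\omega|$. Hence
$$|I_G-I_{G_0}|\le C_\delta\varepsilon|dv|^2,$$
uniformly in $\omega$. So $I_G\ge c\mathcal M$ when $\varepsilon\le\varepsilon_\delta$.

At $r=0$ we have $Z^r=\theta+O_\delta(\varepsilon)$, $S'=bT+O(\varepsilon)$, $Z'=mS'$ and $G'=H+O(\varepsilon)$. Since $-C\varepsilon\le G^{rr}\le0$ there, (2.2) gives
$$-\int_{\partial X}J^Z(r)\ge c_\delta B(u)-C_\delta\|\omega u\|^2_{\partial X}.$$

*Step 3: the source term.* For small $\varepsilon_\delta$,
$$|Zv|^2\le C\big(m^2/|m'|+\theta\big)\mathcal M+C_\delta\varepsilon^2|dv|^2\le C\sqrt{r_0}\,\mathcal M.$$
Cauchy–Schwarz in (3.2) now gives
$$\int\mathcal M+c_\delta B(u)\le C\sqrt{r_0}\,\|F\|^2+C_\delta\|\omega u\|_{\partial X}^2.$$
By (2.5) and (3.3), $|F|^2\le C|e^\phi Pu|^2+C\mathcal M$ for small $\varepsilon_\delta$. The last term is absorbed if $r_0$ was fixed small enough, independently of $\delta$. The lemma follows from (3.3). ∎

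The next estimate is classical. We prove it to show that only $C^1$ norms enter.

**Lemma 3.2 (interior).** *Let $X'\subset X^\circ$ be compact. Over $X'$, let $G$ be a real symmetric stationary tensor whose spatial part is positive definite. For real $\omega$ and smooth $u$ supported in $X'$,*
$$\|u\|_{1,\omega}\le e^{C\langle\omega\rangle}\|(D_G+V)u\|.$$
*The constant depends only on $X$, the ellipticity constant, $\|V\|_{C^0}$, and the $C^1$ norms of $G$ and of the logarithm of the density.*

*Proof.* Choose $\beta\ge0$ smooth on $X$ with no critical points. As in [FI], take a Morse function on the double of $X$ and move its critical points off $X$ by a diffeomorphism. If $X$ is an interval, use a coordinate.

For $\alpha,s_0\ge1$ put
$$\phi=s_0\langle\omega\rangle e^{\alpha\beta},\qquad \psi=\alpha\phi,\qquad S=G\,d\beta,\qquad v=e^\phi u.$$
Then $S\beta\ge c$, and
$$F:=e^\phi D_Gu=D_Gv-\big(2\psi S+\operatorname{div}(\psi S)\big)v+\psi^2(S\beta)v.$$
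The middle operator is skew-symmetric, and $G[v]\ge c|dv|^2-C|\omega v|^2$. Pairing with $v$ therefore gives
$$\|dv\|^2\le C(\|F\|^2+\|\psi v\|^2).$$
Pairing with $-2Sv$ gives
$$-2\Re\int F\overline{Sv}=\int\Big(-\Pi^S[v]+4\psi|Sv|^2+2\operatorname{div}(\psi S)\Re(v\overline{Sv})+\operatorname{div}\big(\psi^2(S\beta)S\big)|v|^2\Big).$$
Here $|\operatorname{div}(\psi S)|\le C\alpha\psi$, and the last divergence is at least $(c\alpha-C)\psi^2$. Hence
$$(c\alpha-C)\|\psi v\|^2\le C\|F\|^2+C\|dv\|^2+C\alpha^2\int\psi|v|^2.$$
Fix $\alpha$ large and then $s_0$ large. We obtain $\|dv\|+\|\psi v\|\le C\|F\|$, which also absorbs $Vv$. Removing the weight proves the lemma. ∎

**Proposition 3.3.** *There are $\delta,C>0$ such that, for small $\varepsilon$, under (3.1), and with $U=\{r<\delta\}$, every $u\in C^\infty(X)$ satisfies*
$$\|du\|_U^2+B(u)+e^{-C|\omega|}\|du\|^2\le C\mathcal D,\qquad\mathcal D:=\|Pu\|^2+\|\omega u\|^2_{\partial X}.$$

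*Proof.* Put $I=\{r_0/8\le r\le r_0/4\}$ and $X^+=X\setminus\{r<r_0/4\}$. Cut off $u$ across $I$ and apply Lemma 3.2, using (2.6). This gives
$$\|du\|_{X^+}^2\le e^{C_1|\omega|}\big(\|Pu\|^2+\|du\|_I^2\big). \tag{3.4}$$

Next cut off $u$ across $\{r_0/2<r<r_0\}$ and apply Lemma 3.1. With $\phi_1=\phi(r_0/4)$ and $\phi_2=\phi(r_0/2)$,
$$e^{2\phi_1}\|du\|_I^2+c_\delta\big(\|e^\phi du\|^2_{X\setminus X^+}+B(u)\big)\le C_\delta\mathcal D+C_2e^{2\phi_2}\|du\|^2_{X^+}. \tag{3.5}$$
The constants $C_1,C_2$ are independent of $\delta$, while
$$\phi_1-\phi_2\ge\sigma|\omega|\,(\log2)\log\frac{r_0}{4\delta}. \tag{3.6}$$

Fix $\delta$ so small that $C_2e^{C_1|\omega|+2\phi_2}\le\frac12e^{2\phi_1}$ for all $|\omega|\ge\omega_*$. Substituting (3.4) into (3.5), and using $\phi_1\le0$, bounds the left side of (3.5) by $C\mathcal D$. Since $\phi=0$ on $U$ and $\phi\ge-C|\omega|$ on the collar, another use of (3.4) finishes the proof. ∎

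## 4. Proof of Theorem 1

Inner products are taken with the measure on $X$ induced by $\mathrm{vol}_g$.

**Proposition 4.1.** *Fix $\omega_*\in(0,1]$. There are $\varepsilon,C,C'>0$ and a neighbourhood $U$ of $\partial X$ such that, if $\Im\omega\ge0$, $|\omega|\ge\omega_*$ and $\Lambda\le\varepsilon|\omega|$, then*
$$\|du\|_U^2+\big(e^{-C|\Re\omega|}+\min(1,\Im\omega)\big)\|du\|^2\le C\|Pu\|^2-C'\Re\langle Pu,u_t\rangle \tag{4.1}$$
*for all $u\in\mathcal X^0$.*

*Proof.* By density we may take $u$ smooth. Put $f=Pu$ and $\nu=\Im\omega$. Use (2.1) with $G=g^{-1}$ and $Z=T$, and integrate the $W$ term by parts. This gives
$$-\Re\langle f,u_t\rangle=\nu\mathcal E+\mathcal F, \tag{4.2}$$
where, with Latin indices spatial,
$$\mathcal E=\int_X\Big(-g^{tt}|u_t|^2+g^{ij}u_i\bar u_j+2\Im(\bar u\,W^ju_j)-V|u|^2\Big),$$
$$\mathcal F=\int_{\partial X}\Big(\Re\big(\bar u_t\,g^{-1}(dr,du)\big)-(\Re\omega)W^r|u|^2\Big).$$

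Since $-g^{tt}\ge c$ and $g_0^{ij}\ge0$, we have $\mathcal E\ge c\|\omega u\|^2-C\varepsilon\|du\|^2$. On the boundary, $g^{rt}\ge c$, $g^{ry}=O(\varepsilon)$ and $|g^{rr}u_r|^2\le C\varepsilon|g^{rr}||u_r|^2$. Using (2.8) with $k=0$, we obtain
$$\mathcal E\ge c\big(\|du\|^2+B(u)\big)-C\|f\|^2,\qquad\mathcal F\ge c\|\omega u\|^2_{\partial X}-C\varepsilon B(u). \tag{4.3}$$

Suppose first that $\nu\le\nu_1$, where $\nu_1\le\omega_*/2$ is to be chosen. Then $|\Re\omega|\ge|\omega|/2$ and $\|P(\Re\omega)u\|\le\|f\|+C\nu\|du\|$. Apply Proposition 3.3 at the frequency $\Re\omega$, with $\omega_*/2$ and $2\varepsilon$ in place of $\omega_*$ and $\varepsilon$. By (4.3),
$$\|du\|_U^2+B(u)+e^{-C|\Re\omega|}\|du\|^2\le C\big(\|f\|^2+\nu^2\|du\|^2+\varepsilon B(u)\big)+C'\mathcal F.$$
For small $\varepsilon$, the superradiant error $C\varepsilon B(u)$ is absorbed on the left. By (4.2) and (4.3),
$$\mathcal F\le-\Re\langle f,u_t\rangle-c\nu\|du\|^2+C\|f\|^2.$$
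Fixing $\nu_1$ small, independently of $\varepsilon$, gives (4.1).

If $\nu\ge\nu_1$, divide (4.2) by $\nu$ and use (4.3):
$$c\big(\|du\|^2+B(u)\big)\le C\|f\|^2+C\nu_1^{-1}\big(\varepsilon B(u)+\|f\|\|du\|\big).$$
For $\varepsilon$ small compared with $\nu_1$, this gives $\|du\|\le C\|f\|$. That implies (4.1) with the same $C'$ and a larger $C$. ∎

To prove Theorem 1, take $\omega_*=1$ and $\omega_0\ge\max(1,\Lambda/\varepsilon)$. For $\Im\omega\ge0$, Cauchy–Schwarz in (4.1) gives the estimate in (a). It also gives (b), because $|\langle f,u_t\rangle|\le C\|f\|\|du\|_U$ when $f$ is supported in $U$.

Since
$$\|(P(\omega)-P(\Re\omega))u\|\le C|\Im\omega|\,\|u\|_{1,\omega}, \tag{4.4}$$
the estimate in (a) extends to $\Im\omega\ge-e^{-C|\Re\omega|}$ after increasing $C$. Thus $P(\omega)$ is injective in this region, and hence invertible. Part (c) follows from (a), (2.8), and the index-zero property on $\mathcal X^k$. ∎

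## 5. Proof of Theorem 2

Here $\Lambda=0$.

**Low frequencies.** We claim that, if $\omega_*$ and $\varepsilon$ are small, then
$$\|du\|\le C\|P(\omega)u\|\qquad\text{for }|\omega|\le\omega_*. \tag{5.1}$$
Let $u$ be smooth and $f=Pu$. Write $u=z+w$, where $z$ is constant and $w$ has mean zero with respect to a fixed measure. Put
$$\eta=\sqrt\varepsilon+\omega_*,\qquad\mathcal N=\|w\|_{H^1}+B(w)^{1/2}+|\omega z|.$$
Since $P(\omega)1=O(|\omega|)$, estimate (2.8) applied to $w$ gives
$$\mathcal N\le C(\|f\|+|\omega z|+\|w\|).$$

The divergence theorem gives
$$\int_Xf=-i\omega\int_Xg^{-1}(dt,du)-\int_{\partial X}g^{-1}(dr,du).$$
On the boundary we have $g^{rt}\ge c$ and $\|g^{rj}w_j\|_{\partial X}+\|\omega w\|_{\partial X}\le C\eta\mathcal N$. Hence
$$|\omega z|\le C(\|f\|+\eta\mathcal N),$$
and consequently $\|P(0)w\|\le C(\|f\|+\eta\mathcal N)$. Pairing $P(0)w$ with $w$ and integrating by parts gives
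$$\int g_0^{ij}w_i\bar w_j\le C(\|f\|+\eta\mathcal N)\mathcal N.$$

For each $\theta>0$, functions of mean zero satisfy
$$\|w\|^2\le\theta\|w\|_{H^1}^2+C_\theta\int g_0^{ij}w_i\bar w_j.$$
Otherwise Rellich's theorem would produce a nonzero function of mean zero whose gradient vanishes in $X^\circ$. Combining these inequalities, and choosing first $\theta$ and then $\eta$ small, gives $\mathcal N\le C\|f\|$. This proves (5.1).

Apply Proposition 4.1 with this $\omega_*$. Together with (5.1), it shows that (4.1) holds on the whole closed upper half-plane. In particular $P(\omega)$ is invertible there for $\omega\ne0$.

**Boundedness.** It suffices to treat smooth solutions. After subtracting a constant, assume that $v(0)$ has mean zero. Let $\chi(t)$ vanish near $(-\infty,0]$ and equal $1$ for $t\ge1$. Then $F=\Box_g(\chi v)$ is supported in $0\le t\le1$. By (2.9) and Poincaré's inequality,
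$$\int_0^1\big(\|F\|^2+\|d(\chi v)\|^2\big)dt\le CE(0).$$

For large $\Im\omega$, the Fourier–Laplace transform of $\chi v$ is $u(\omega)=P(\omega)^{-1}\hat F(\omega)$. This extends holomorphically to $\Im\omega>0$. By (4.1), $\|du\|\le C_\nu\|\hat F\|$ on $\{\Im\omega\ge\nu\}$ for each $\nu>0$. The Paley–Wiener theorem therefore gives $e^{-\nu t}d(\chi v)\in L^2(M)$.

Integrate (4.1) over the line $\Im\omega=\nu$ and apply Plancherel's theorem, including to the signed term:
$$\int e^{-2\nu t}\|d(\chi v)\|_U^2\,dt\le\int_0^1e^{-2\nu t}\big(C\|F\|^2-C'\Re\langle F,(\chi v)_t\rangle\big)dt\le CE(0).$$
Letting $\nu\to0$ gives $\int_0^\infty\|dv\|_U^2\,dt\le CE(0)$.

Choose a stationary field $N$ that is future timelike for $g_0$ and equals $T$ near $X\setminus U$. It is timelike for $g$ when $\varepsilon$ is small. Since $\Pi^N=0$ outside $U$, (2.9) gives $E(t)\le CE(0)$.

**Decay.** We use the following case of [BD, Theorem 1.5]. Suppose that $e^{t\mathcal A}$ is a bounded $C_0$ semigroup, that $i\mathbb R$ lies in the resolvent set, and that $\|(is-\mathcal A)^{-1}\|\le Ce^{C|s|}$. Then $\|e^{t\mathcal A}(1-\mathcal A)^{-k}\|\le C_k\log^{-k}(2+t)$.

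The wave semigroup is bounded on $(H^1/\mathbb C)\times L^2$, whose norm is $E^{1/2}$. For $\Im\omega>0$, its resolvent at $-i\omega$ sends $(v_0,v_1)$ to $(u,-i\omega u-v_0)$, where $u=\int_0^\infty e^{i\omega t}v\,dt$. Moreover,
$$\|P(\omega)u\|\le C\langle\omega\rangle\|(v_0,v_1)\|_{H^1\times L^2}.$$
By (4.1), the resolvent has norm at most $Ce^{C|\Re\omega|}$, uniformly for $0<\Im\omega\le1$. A resolvent blows up near the spectrum, so $i\mathbb R$ lies in the resolvent set and the same bound holds there. Data in $H^{k+1}\times H^k$ lie in the domain of $\mathcal A^k$, and the decay estimate follows. ∎

## 6. Proof of Theorem 3

Take $r$, all cutoffs and all Sobolev inner products to be torus invariant. Say that $u$ has *type* $\ell\in\mathbb Z^d$ if $\Phi_au=i\ell_au$ for all $a$. Put
$$\omega_j=\omega-\Omega_j\cdot\ell,\qquad\lambda=(1+|\omega|^2+|\ell|^2)^{1/2}.$$
On functions of type $\ell$ we have $|\ell|\|u\|_{H^s}\le C\|u\|_{H^{s+1}}$. So the norms $\|\cdot\|_{k,\lambda}$, $\|\cdot\|_{k,\omega}$ and $\|\cdot\|_{k,\omega_j}$ are equivalent on them, uniformly in $\omega$ and $\ell$.

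Identify $M$ with $\mathbb R\times X$ by the flow of $K_j$, and let $P_j$ be the resulting spectral family. Then $P(\omega)u=P_j(\omega_j)u$ for $u$ of type $\ell$. Lemmas 2.1 and 3.1 use only the geometry of a collar, so they apply to $P_j$ at the $j$-th horizon, with $g_0=g$.

By (R2), a nonzero covector annihilating $T$ and all the $\Phi_a$ is spacelike. On any compact subset of $X^\circ$, the operator $P+A\sum_a(\Phi_a^2+\ell_a^2)$ is therefore elliptic for large $A$. It agrees with $P$ on type $\ell$. As in (2.8), for $u$ of type $\ell$ and $\Im\omega\ge-c_0$,
$$\|u\|_{k+1,\lambda}\le C_k\big(\|Pu\|_{k,\lambda}+\lambda^{k+1}\|u\|_{X_k}\big), \tag{6.1}$$
with $X_k\subset X^\circ$ compact. By Lemma 2.2, $P(\omega)$ is then Fredholm of index zero on each type.

For $\eta>0$, let $\Gamma_\eta$ be the set of $(\omega,\ell)\in\mathbb R\times\mathbb Z^d$ such that $|\omega|\ge\eta\lambda$, and either all $\omega_j\ge\eta\lambda$ or all $\omega_j\le-\eta\lambda$. In Steps 1 and 2, $u$ is smooth of type $\ell$ and $\omega$ is real.

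### Step 1. Frequencies in $\Gamma_\eta$

We show that for each $\eta$, and $\lambda$ large,
$$\|u\|_{1,\lambda}\le e^{C\lambda}\|Pu\|\qquad\text{on }\Gamma_\eta. \tag{6.2}$$

The fields $N_a=\Phi_a+(\ell_a/\omega)T$ are uniformly bounded and annihilate $e^{-i\omega t}u$. Lemma 3.2, applied to $G=g_\omega^{-1}+A\sum_aN_a^2$, therefore gives (3.4).

In the $j$-th collar, (3.5) holds with frequency $\omega_j$. Indeed, for each $\delta$, condition (3.1) is satisfied once $\lambda$ is large. Divide each of these inequalities by its own factor $e^{2\phi_1}$ and sum over $j$.

All of $|\omega|$ and $|\omega_j|$ are comparable to $\lambda$. By (3.6), the coefficient of $\|du\|^2_{X^+}$ in the sum is at most $C(4\delta/r_0)^{c\lambda}$, with $c,C$ independent of $\delta$. For small $\delta$, (3.4) lets us absorb this term. Hence
$$\|u\|_{1,\lambda}^2\le e^{C\lambda}\big(\|Pu\|^2+\|u\|^2_{\partial X}\big).$$

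Write $\nabla r=b_jK_j$ over the $j$-th component $Y_j$ of $\partial X$. Green's formula reads
$$\Im\langle Pu,u\rangle=\sum_j\int_{Y_j}(b_j\omega_j-W^r)|u|^2.$$
On $\Gamma_\eta$ with $\lambda$ large, it gives $\lambda\|u\|^2_{\partial X}\le C\|Pu\|\|u\|$. This proves (6.2).

### Step 2. Frequencies outside $\Gamma_\eta$

We show that there are $\eta,C>0$ with
$$\|u\|_{1,\lambda}\le C\|Pu\|\qquad\text{for }(\omega,\ell)\notin\Gamma_\eta,\ \lambda\ge C. \tag{6.3}$$

Suppose not. Then there are $(\omega^n,\ell^n)\notin\Gamma_{1/n}$ with $\lambda_n\to\infty$, and $u_n$ of type $\ell^n$, such that
$$\|u_n\|_{1,\lambda_n}=\lambda_n,\qquad\|P(\omega^n)u_n\|=o(\lambda_n).$$
Along a subsequence, $(\omega^n,\ell^n)/\lambda_n$ converges to a unit vector $(\tilde\omega,\tilde\ell)$. Either $\tilde\omega=0$, or the numbers $\tilde\omega-\Omega_j\cdot\tilde\ell$ are neither all positive nor all negative. Consider the null covectors $\zeta=\xi-\tilde\omega\,dt$ given by
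$$\Sigma=\{(x,\xi)\in T^*X^\circ:\ g^{-1}(\zeta,\zeta)=0,\ \ \xi(\Phi_a)=\tilde\ell_a\text{ for all }a\}.$$
By (R3), $\Sigma$ contains no trapped geodesic. By (R2), it is compact over compact subsets of $X^\circ$.

*An invariant measure.* Let $h=1/\lambda_n$, and let $\mu$ be a semiclassical defect measure of a subsequence of $(u_n)$ on $T^*X^\circ$. The sequences $u_n$ and $h\nabla u_n$ are bounded in $L^2(X)$, and $\|u_n\|_{X_0}\ge c$ by (6.1). Thus
$$\mu\ne0,\qquad\int(1+|\xi|^2)\,d\mu<\infty.$$
The operator $h^2P(\omega^n)$ is symmetric in the interior, and $h^2P(\omega^n)u_n=o(h)$. By the standard support and invariance properties of defect measures [Z, Chapter 5], $\mu$ is supported in $\Sigma$ and is invariant under the Hamilton flow of $g^{-1}(\zeta,\zeta)$.

On $\Sigma$ we have $\dot t=2g^{-1}(dt,\zeta)\ne0$. Hence $|\dot t|\mu$ is a nonzero *finite* measure, invariant under the geodesic flow parametrized by $t$.

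*Recurrence.* This flow is complete backwards on $\Sigma$. Indeed, the maximum of $dr$ over causal vectors with $dt=1$ is smooth near $\partial X$ and vanishes there. So $dr/dt\le Cr$, and the boundary cannot be reached in finite backward time. Poincaré's recurrence theorem now gives a backward recurrent point $\zeta_0\in\Sigma$.

*The recurrent orbit is trapped.* We claim that $r$ has no local minimum along null geodesics in a region $\{0<r<r_1\}$. Use the normal form of §2.2 for $K_j$, and write $\tau=\zeta(K_j)$. Along the Hamilton flow of $G_0$ on the null cone,
$$\dot r=2\zeta(S_0),\qquad\ddot r=-2\Pi^{S_0}(\zeta,\zeta).$$
If $\dot r=0$, then $b^2\tau^2=rH(\zeta,\zeta)$. For small $r$ this gives $|\tau|\le C\sqrt r\,|\zeta_y|$ and $\zeta_y\ne0$. Then (2.4) gives $\ddot r<0$, which proves the claim.

The backward orbit of $\zeta_0$ returns arbitrarily close to $\zeta_0$ at arbitrarily negative times. By the claim, it stays over a compact subset of $X^\circ$. Its backward limit set is therefore compact and invariant, and contains $\zeta_0$. So $\zeta_0$ is trapped. This contradiction proves (6.3).

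### Step 3. Summation

Take $\eta$ from Step 2. On $\Gamma_\eta$ we have $\lambda\le|\omega|/\eta$. So for all large real $|\omega|$ and all $\ell$,
$$\|u\|_{1,\lambda}\le e^{C|\omega|}\|Pu\|.$$
By (4.4), this persists for $|\Im\omega|\le e^{-C|\Re\omega|}$ with a larger $C$. In that region $P(\omega)$ is invertible on each type, and (6.1) gives
$$\|u\|_{k+1,\omega}\le C_ke^{C|\Re\omega|}\|Pu\|_{k,\omega},$$
uniformly in $\ell$. The decomposition into types is orthogonal in every $H^k$. Summing over $\ell$, and absorbing $\langle\omega\rangle^k$ into the exponential, proves (E). ∎

## 7. Proof of Theorem 4

Put $\mu=1-x^2$. In the variables $(\tau,\xi,\eta)$ dual to $(t,x,\varphi)$,
$$g_\Omega^{-1}=-(\tau+x\xi+\Omega x^2\eta)^2+\xi^2+R^{-2}\eta^2,\qquad\mathrm{vol}=R\,dt\,dx\,d\varphi.$$
Near the boundary take $r=1-|x|$. Then $g^{-1}(dr,dr)=r(2-r)$, and $\nabla r=K:=T+\Omega\partial_\varphi$ at $x=\pm1$. This is (R1). The vector $T+\Omega x^2\partial_\varphi$ has squared length $-\mu$, which gives (R2).

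**Below the threshold.** Let $0\le\Omega<\Omega_*$, so that $R^2\Omega^2\mu<1$. Then $g(K,K)=-\mu+R^2\Omega^2\mu^2<0$ in $M^\circ$. So no null geodesic there is orthogonal to $K$.

For $|x|\le\frac12$ we have $g(T,T)\le-\mu+x^4/\mu<0$. A null geodesic in $M^\circ$ with $\tau=0$ therefore lies in $\{|x|>\frac12\}$, where $R=1$, and it has $\eta\ne0$. Hamilton's equations give
$$\ddot x=2\eta^2(4\Omega^2x^3+2x).$$
So $|x|$ is uniformly convex along it, and it is not trapped. Thus (R3) holds, and Theorem 3 gives (E).

**Above the threshold.** The function $\vartheta=\varphi-\Omega t-\Omega x^2/2$ satisfies
$$g^{-1}(d\vartheta,dx)=0,\qquad\Box\vartheta=0,\qquad g^{-1}(d\vartheta,d\vartheta)=R^{-2}-\Omega^2\mu.$$
For $\ell\in\mathbb N$ it follows that $\Box(e^{i\ell\vartheta}w(x))=-e^{i\ell\vartheta}A_{\ell,\Omega}w$, where
$$A_{\ell,\Omega}=-R^{-1}\partial_xR\mu\,\partial_x+\ell^2(R^{-2}-\Omega^2\mu).$$

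Realize $A_{\ell,\Omega}$ on $L^2(R\,dx)$ with form domain $\{w:\int(\mu|w'|^2+|w|^2)<\infty\}$. This is the form domain of the Legendre operator, so the spectrum is discrete. The eigenvalues are continuous in $\Omega$.

The points $x=\pm1$ are regular singular with exponents $0,0$, and the logarithmic solutions are not in the form domain. So the eigenfunctions are smooth on $[-1,1]$. A zero eigenvalue therefore gives a smooth nonzero element of $\ker P(\ell\Omega)$.

The potential is positive near $x=\pm1$. Dirichlet–Neumann bracketing gives Weyl's law: as $\ell\to\infty$, the number of negative eigenvalues is
$$\frac\ell\pi\int_{-1}^1\Big(\Omega^2-\frac1{R^2\mu}\Big)_+^{1/2}dx+o(\ell).$$
The integral is strictly increasing for $\Omega>\Omega_*$. Hence, given $\Omega_*<\Omega_1<\Omega_2$, for every large $\ell$ some eigenvalue vanishes at some $\Omega\in[\Omega_1,\Omega_2]$.

Let $O_n$ be the set of $\Omega>\Omega_*$ for which there are $\ell\ge n$ and $u\in C^\infty(X)$ with
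$$\|u\|>F(\ell\Omega)\|P(\ell\Omega)u\|_{H^n}.$$
This set is open by continuity, and dense by the preceding paragraph. By Baire's theorem, $\bigcap_nO_n$ is a dense $G_\delta$ set with the required property. ∎
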